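\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\newcommand{\ucd}{\operatorname{\underline{cd}}}
\newcommand{\Fin}{{\mathcal{F}\mathrm{in}}}
\newcommand{\VCyc}{{\mathcal{VC}\mathrm{yc}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\FS}{{\mathit{FS}}}
\newcommand{\oX}{\overline{X}}
\newcommand{\e}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{(\roman{enumi})}
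\renewcommand{\labelenumi}{\theenumi}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title{The dimension of equivariant covers for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels, L\"uck and Reich proved that for a word-hyperbolic group $G$ acting on a hyperbolic complex $X$ there are arbitrarily wide equivariant covers of $G\times\oX$ of bounded dimension. We determine the optimal bound. Suppose that $G$ is not virtually cyclic. For a Rips complex the bound is the maximum of $2$ and the Bredon cohomological dimension of $G$ for proper actions. For torsion-free $G$ and any $X$ it is the maximum of $2$ and the asymptotic dimension of $G$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The asymptotic dimension of a finitely generated group $G$ is the least dimension in which $G$ has uniformly bounded covers with arbitrarily large Lebesgue number. Gromov \cite{Gromov} observed that it is finite if $G$ is word-hyperbolic, and Buyalo and Lebedeva \cite{BL} computed it in this case:
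\[
\asdim G=\dim\partial G+1 .
\]
Bartels, L\"uck and Reich \cite{BLR} proved an equivariant counterpart of the finiteness statement. It is the geometric input to their proof of the Farrell-Jones conjecture for hyperbolic groups \cite{BLR2}. Here we prove the equivariant counterpart of the computation.

A family of sets has \emph{dimension} $\le N$ if any $N+2$ of its members have empty intersection. We write $\Fin$ and $\VCyc$ for the families of finite and of virtually cyclic subgroups. Products carry the diagonal action, and $g^\alpha$ is the open $\alpha$-ball around $g\in G$ in a fixed word metric $d_G$.

\begin{definition}\label{def:N}
Let $\calf$ be a family of subgroups of $G$. An \emph{$\calf$-cover} of a $G$-space is a $G$-invariant open cover such that any two translates of a member are equal or disjoint, and the stabilizer of each member lies in $\calf$.

Let $Z$ be a non-empty compact Hausdorff $G$-space. A cover of $G\times Z$ is \emph{$\alpha$-wide} if each set $g^\alpha\times\{c\}$, for $g\in G$ and $c\in Z$, lies in one of its members. Let $N(G,Z)$ be the least $N$ such that for every $\alpha>0$ there is an $\alpha$-wide $\VCyc$-cover $\calu$ of $G\times Z$ with $\dim\calu\le N$ and $G\backslash\calu$ finite.
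\end{definition}

Let $G$ be word-hyperbolic. Throughout, $X$ is a hyperbolic complex, i.e., a connected, uniformly locally finite simplicial complex whose word metric is hyperbolic, with a simplicial proper cocompact $G$-action. Its Gromov compactification is $\oX=X\cup\partial G$. The main result of \cite[Theorem~1.2]{BLR} says that $N(G,\oX)<\infty$.

The number $N(G,Z)$ is known as the equivariant asymptotic dimension \cite{Sawicki}. It is the least $N$ for which the action on $Z$ is $N$-$\VCyc$-amenable in the sense of \cite{Bartels}. The bound for $N(G,\oX)$ obtained in \cite{BLR} is exponential in the dimension of a flow space $\FS(X)$ and in the order of the finite subgroups of $G$. The theorem of Kasprowski and R\"uping \cite[Theorem~1.1]{KR} improves it to $7\dim\FS(X)+7$. For a cocompact lattice acting on a triangulation of hyperbolic $n$-space this is $14n+14$. The coarse flow spaces of Bartels \cite{Bartels} give another bound, which involves a doubling constant. Sawicki \cite{Sawicki} bounded $N(G,\oX)$ in terms of $N(G,\partial G)$ and $\dim X$, and showed that $N(G,Z)$ vanishes only for virtually cyclic $G$. For such groups the cover with one member gives $N(G,Z)=0$, so we exclude them.

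To state the exact value, let $E$ be the barycentric subdivision of a Rips complex of $G$ with large parameter. This is a cocompact model for the classifying space $\underline{E}G$ for proper actions \cite{MS}. Let $E^{(k)}$ be its $k$-skeleton. Let $\ucd G$ be the Bredon cohomological dimension of $G$ for the family $\Fin$, i.e., the largest degree in which the Bredon cohomology of $E$ is non-zero for some coefficient system.

\begin{definition}\label{def:genus}
The \emph{genus} $\gen(Z)$ of a non-empty compact Hausdorff $G$-space $Z$ is the least $k$ for which there is a $G$-map $E\times Z\to E^{(k)}$.
\end{definition}

This is a version of the genus of Schwarz \cite{Schwarz}. It depends only on the $G$-homotopy type of $Z$, and by cellular approximation it does not depend on the model $E$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $G$ be word-hyperbolic and not virtually cyclic. Let $X$ be a hyperbolic complex with a simplicial proper cocompact $G$-action. Then
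\[
N(G,\oX)=\max\{2,\gen(\oX)\}.
\]
Moreover:
\begin{enumerate}
\item $\max\{2,\dim\partial G+1\}\le N(G,\oX)\le\max\{2,\ucd G\}$;
\item If $X$ is a model for $\underline{E}G$, for instance a Rips complex with large parameter, then
\[ N(G,\oX)=\max\{2,\ucd G\}; \]
\item If $G$ is torsion-free, then for every $X$
\[ N(G,\oX)=\max\{2,\dim\partial G+1\}=\max\{2,\asdim G\}. \]
\end{enumerate}
\end{theorem}

Case (ii) is the one used for the Farrell-Jones conjecture. For the lattices above, with $n\ge2$, the bounds in (i) agree and the optimal value is $n$. For the boundary alone the number $2$ disappears from the formula.

\begin{theorem}\label{thm:boundary}
Let $G$ be word-hyperbolic and not virtually cyclic. Then $N(G,\partial G)=\gen(\partial G)$. We have $N(G,Z)\ge\asdim G$ for every non-empty compact Hausdorff $G$-space $Z$. If $G$ is torsion-free, then $N(G,\partial G)=\asdim G$.
\end{theorem}

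The formula in Theorem~\ref{thm:main}~(iii) is false for groups with torsion, and for them $N(G,\oX)$ is not even determined by $G$. In Section~\ref{subsec:example} we exhibit a group of asymptotic dimension $2$ for which $N(G,\oX)$ is $3$ for a Rips complex and $2$ for a Cayley graph. So some invariant of $\oX$, such as the genus, has to appear in the general answer.

As in \cite{BLR}, which builds on work of Farrell and Jones \cite{FJ}, the covers are pulled back from long covers of a flow space. The new point is Theorem~\ref{thm:long}: from dimension two on, a cover of a flow space can be replaced by arbitrarily long ones without raising the dimension. The matching lower bounds come from equivariant homotopy theory. We state these ingredients in Sections~\ref{subsec:long} to~\ref{subsec:genus} and combine them in Section~\ref{subsec:construction}.

\subsection{Long covers of minimal dimension}\label{subsec:long}

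We work with flows of the following kind.

\begin{convention}\label{conv}
Let $G$ be a countable discrete group. Let $Y$ be a locally compact metrizable space with a proper cocompact $G$-action and a $G$-equivariant flow $\Phi$. Write $Y^\IR$ for the set of stationary points. Assume:
\begin{itemize}
\item $Y-Y^\IR$ has finite covering dimension;
\item For each $C>0$, the induced flow on $Q:=G\backslash Y$ has only finitely many non-stationary closed orbits of period $\le C$.
\end{itemize}
\end{convention}

Proper means that each compact set meets its translate by $g$ for only finitely many $g\in G$. A cover of a space with a flow is \emph{$\alpha$-long} if each orbit segment $\Phi_{[-\alpha,\alpha]}(y)$ lies in one of its members.

\begin{theorem}\label{thm:long}
In the situation of Convention~\ref{conv}, let $d\ge2$ and suppose that $Y$ has a $\VCyc$-cover of dimension $\le d$. Then for every $\alpha>0$ it has an $\alpha$-long $\VCyc$-cover $\calu$ with $\dim\calu\le d$ and $G\backslash\calu$ finite.
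\end{theorem}

In contrast to \cite[Theorem~1.4]{BLR} and \cite[Theorem~1.1]{KR}, the dimension of $Y$ does not enter the bound. The price is that our covers are not thin. Also, \cite{KR} needs no assumption on closed orbits. The assumption $d\ge2$ cannot be dropped, see Remark~\ref{rem:d=1}. Theorem~\ref{thm:long} is proved in Section~\ref{sec:long}, using Sections~\ref{sec:sections} to~\ref{sec:slow}.

\subsection{The flow space}\label{subsec:flow}

The flow space $\FS(X)$ of \cite{BLR} is a variant of a construction of Mineyev \cite{Mineyev}. We need only the following properties, for which see \cite[Theorem~1.5, Proposition~1.6, Section~6.3 and Section~9]{BLR}.

\begin{theorem}[Bartels-L\"uck-Reich]\label{thm:FS}
The space $\oX$ is metrizable and finite-dimensional. There are a proper metric space $(\FS(X),d_\FS)$ with a proper cocompact isometric $G$-action, a $G$-equivariant flow $\phi$ on it, and a $G$-map $j\colon G\times\oX\to\FS(X)$ such that:
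\begin{enumerate}
\item $\FS(X)$ satisfies Convention~\ref{conv}, and $\IR$ acts freely on $\FS(X)-\FS(X)^\IR$;
\item For $\alpha>0$ there are $\beta>0$ and a function $f_\alpha$ with $\lim_{\tau\to\infty}f_\alpha(\tau)=0$ with the following property. If $d_G(g,h)\le\alpha$ and $c\in\oX$, then for some $\tau_0\in[-\beta,\beta]$ and all $\tau\in\IR$
\[
d_\FS\bigl(\phi_\tau j(g,c),\phi_{\tau+\tau_0}j(h,c)\bigr)\le f_\alpha(\tau).
\]
\end{enumerate}
\end{theorem}

\subsection{The genus}\label{subsec:genus}

In the next three propositions $G$ is word-hyperbolic and not virtually cyclic, and $Z$ is a non-empty compact Hausdorff $G$-space.

\begin{proposition}\label{prop:lower}
We have $N(G,Z)\ge\gen(Z)$ and $N(G,\oX)\ge2$.
\end{proposition}

\begin{proposition}\label{prop:genus}
We have $\dim\partial G+1\le\gen(Z)\le\max\{2,\ucd G\}$. If there is a $G$-map $E\to Z$, then $\gen(Z)\ge\ucd G$.
\end{proposition}

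\begin{proposition}\label{prop:free}
If $G$ is virtually free, then $N(G,\partial G)\le1$.
\end{proposition}

They are proved in Sections~\ref{sec:lower}, \ref{sec:genus} and~\ref{sec:free} respectively. The first two do not involve flows. The third is needed only for Theorem~\ref{thm:boundary}.

\subsection{Construction of the cover}\label{subsec:construction}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:boundary}]
Let $Z$ be $\oX$ or $\partial G$ and put $d:=\max\{2,\gen(Z)\}$. We first show
\begin{equation}\label{eq:upper}
N(G,Z)\le d .
\end{equation}
Let $Y:=\FS(X)\times Z$ with the flow $\Phi_t(y,c):=(\phi_t(y),c)$.

By Theorem~\ref{thm:FS} the only part of Convention~\ref{conv} that needs checking for $Y$ is the one about closed orbits. Suppose that $y$ is not stationary and $\Phi_t(y,c)=g(y,c)$ with $0<t\le C$. Up to the action of $G$ there are finitely many possibilities for the flow line $\ell$ through $y$. Its stabilizer $G_\ell$ acts properly by translations on $\ell\cong\IR$, so it is virtually cyclic, and $g\in G_\ell$ has infinite order. Any two elements of infinite order in $G_\ell$ have a common non-trivial power. Hence they all fix the same two points of $\oX$ and no others. This leaves at most two possibilities for $c$, as required.

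Small balls give a $\Fin$-cover of $\FS(X)$. Mapping to its nerve (Lemma~\ref{lem:nerve}) and using the universal property of $E$, we get a $G$-map $\FS(X)\to E$. Hence there are $G$-maps
\[
Y\longrightarrow E\times Z\longrightarrow E^{(d)} .
\]
Since $E$ is a barycentric subdivision, the open stars of vertices form a $\Fin$-cover of $E^{(d)}$ of dimension $\le d$. We pull it back to $Y$. Thus Theorem~\ref{thm:long} applies.

Given $\alpha$, take $\beta$ and $f_\alpha$ from Theorem~\ref{thm:FS}. Let $\calu$ be a $\beta$-long $\VCyc$-cover of $Y$ with $\dim\calu\le d$ and $G\backslash\calu$ finite. There is $\delta>0$ such that for all $(y,c)\in Y$ the set
\begin{equation}\label{eq:delta}
\bigl\{y'\mid d_\FS\bigl(y',\phi_{[-\beta,\beta]}(y)\bigr)<\delta\bigr\}\times\{c\}
\end{equation}
lies in a member of $\calu$. Indeed, orbit segments are compact, so each point of $Y$ has a neighborhood on which a single $\delta$ works. This $\delta$ also works on all translates of the neighborhood, and the action is cocompact.

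Choose $\tau$ with $f_\alpha(\tau)<\delta$ and pull $\calu$ back along the $G$-map
\[
G\times Z\to Y,\qquad (g,c)\mapsto(\phi_\tau j(g,c),c).
\]
The result is a $\VCyc$-cover of dimension $\le d$ with finitely many orbits. It is $\alpha$-wide, because $g_0^\alpha\times\{c\}$ is mapped into the set \eqref{eq:delta} for $y=\phi_\tau j(g_0,c)$. This proves \eqref{eq:upper}.

The formula for $N(G,\oX)$ follows from \eqref{eq:upper} and Proposition~\ref{prop:lower}. Assertions (i) and (ii) of Theorem~\ref{thm:main} now follow from Proposition~\ref{prop:genus}. If $G$ is torsion-free, then $\ucd G$ is the ordinary cohomological dimension, which equals $\dim\partial G+1$ by \cite[Corollary~1.4]{BM}. This gives (iii).

If $\dim\partial G\ge1$, then $\gen(\partial G)\ge2$, and \eqref{eq:upper} and Proposition~\ref{prop:lower} give $N(G,\partial G)=\gen(\partial G)$. If $\dim\partial G=0$, then $G$ is virtually free and the three propositions give $1\le\gen(\partial G)\le N(G,\partial G)\le1$. The remaining assertions of Theorem~\ref{thm:boundary} follow from Propositions~\ref{prop:lower} and~\ref{prop:genus}.
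\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small sets and cross sections}\label{sec:sections}

Convention~\ref{conv} is in force in Sections~\ref{sec:sections} to~\ref{sec:long}. The space $Y$ is separable and has a $G$-invariant metric \cite[Theorem~4.3.4]{Palais}, and $Q$ is compact and metrizable. We denote the flow on $Q$ again by $\Phi$. The projection $\pi\colon Y\to Q$ is open with discrete fibers. Therefore $Y^\IR=\pi^{-1}(Q^\IR)$, and $Q-Q^\IR$ is finite-dimensional \cite[Section~1.12]{Engelking}.

\subsection{Small sets}

The following notion lets us work in $Q$ and forget the group.

\begin{definition}
An open set $O\subseteq Q$ is \emph{small} if there is a continuous $G$-map from $\pi^{-1}(O)$ to a discrete $G$-set $G/V$ with $V\in\VCyc$.
\end{definition}

\begin{lemma}\label{lem:small}\
\begin{enumerate}
\item Open subsets of small sets are small;
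\item If $O$ is small and $h\colon Q\to\IR$ is continuous, then $\{q\mid\Phi_{h(q)}(q)\in O\}$ is small;
\item Every orbit segment $\Phi_{[-R,R]}(q)$ lies in a small set;
\item If $Y$ has a $\VCyc$-cover of dimension $\le d$, then $Q$ has a finite cover of dimension $\le d$ by small sets;
\item If $Q$ has a finite $\alpha$-long cover of dimension $\le d$ by small sets, then $Y$ has an $\alpha$-long $\VCyc$-cover of dimension $\le d$ with finitely many orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is clear. For (ii), note that $q\mapsto\Phi_{h(q)}(q)$ lifts to the $G$-map $y\mapsto\Phi_{h(\pi(y))}(y)$.

(iii) Let $q=\pi(y)$. If $\Phi_t(y)\notin Gy$ for $0<t\le2R$, put $J:=\Phi_{[-R,R]}(y)$. Then $gJ$ meets $J$ only if $g$ lies in the finite group $G_y$, and in that case $gJ=J$. Otherwise put $J:=\Phi_\IR(y)$. Then translates of $J$ are again equal or disjoint, and the stabilizer $G_J$ acts cocompactly on $J$. By properness $G_J/G_y$ is a discrete subgroup of $\IR/\{t\mid\Phi_t(y)=y\}$, so it is cyclic.

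In both cases $G_J\in\VCyc$, and $J$ is the union of the $G_J$-translates of a compact set. By properness the translates of $J$ form a locally finite family of disjoint closed sets. Using an invariant metric put
\[
U:=\{z\in Y\mid \dist(z,J)<\dist(z,GJ-J)\},
\]
where the distance to the empty set is $\infty$. This is an open $G_J$-invariant neighborhood of $J$, and $gU\cap U=\emptyset$ for $g\notin G_J$. Sending $gU$ to $gG_J$ shows that $\pi(U)$ is small.

(iv) Choose one member $U$ from each orbit of the cover. The sets $\pi(U)$ are small and form a cover of dimension $\le d$. Pass to a finite subcover.

(v) For each member $O$ choose a $G$-map $\pi^{-1}(O)\to G/V$, and take all fibers of these maps. The resulting cover is $\alpha$-long because orbit segments are connected.
\end{proof}

\subsection{Cross sections}

\begin{definition}\label{def:section}
A \emph{cross section} is a compact set $S\subseteq Q$ together with a relatively open subset $S^\circ\subseteq S$ such that:
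\begin{enumerate}
\item There is $\rho>0$ with $S\cap\Phi_t(S)=\emptyset$ for $0<|t|\le\rho$;
\item If $q_n\to s\in S^\circ$, then there are $t_n\to0$ with $\Phi_{t_n}(q_n)\in S$ for almost all $n$.
\end{enumerate}
\end{definition}

A cross section contains no stationary point, so its dimension is at most that of $Q-Q^\IR$. The construction in the next lemma is the classical one of Whitney.

\begin{lemma}\label{lem:section}\
\begin{enumerate}
\item Every neighborhood of a non-stationary point $q$ contains a cross section $S$ with $q\in S^\circ$;
\item If $W\subseteq S^\circ$ is relatively open and $I\subseteq\IR$ is open, then $\Phi_I(W)$ is open in $Q$;
\item Let $w\colon S\to[0,1]$ be continuous and zero outside $S^\circ$. Let $\kappa\colon\IR\to[0,1]$ be continuous with compact support. Then
\[
b(q):=\max\bigl(\{0\}\cup\{\kappa(t)\,w(\Phi_t(q))\mid \Phi_t(q)\in S\}\bigr)
\]
is a continuous function on $Q$.
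\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $a>0$ and a continuous $u\colon Q\to\IR$ with $u(\Phi_a(q))>u(q)$. The function $\psi(p):=\int_0^au(\Phi_t(p))\,dt$ has derivative $u(\Phi_a(p))-u(p)$ along the flow. This is positive on $\Phi_{[-\rho,\rho]}(B)$ for some $\rho>0$ and every sufficiently small compact neighborhood $B$ of $q$. Put $S:=B\cap\psi^{-1}(\psi(q))$, and let $S^\circ$ be the part of $S$ in the interior of $B$. The two conditions follow from monotonicity and from the intermediate value theorem.

(ii) Let $q_n\to\Phi_t(s)$ with $s\in W$ and $t\in I$. There are $t_n\to0$ such that the points $\Phi_{t_n-t}(q_n)$ eventually lie in $S$. They converge to $s$, so they eventually lie in $W$. Thus $q_n\in\Phi_I(W)$ for large $n$.

(iii) The maximum exists by Definition~\ref{def:section}~(i). Since $S$ and $\supp\kappa$ are compact, $b$ is upper semicontinuous. If $b(q)=\kappa(t)w(\Phi_t(q))>0$, then $\Phi_t(q)\in S^\circ$, and Definition~\ref{def:section}~(ii) shows that $b$ is lower semicontinuous at $q$.
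\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General position along orbits}\label{sec:general}

Call $B\subseteq Q$ \emph{$(D,T)$-sparse} if for every $q\in Q$ there are at most $D$ times $t\in[0,T]$ with $\Phi_t(q)\in B$. The next proposition is a finite-time form of the small boundary property. Results of this kind are due to Lindenstrauss \cite{Lindenstrauss} for homeomorphisms and to Gutman and Shi \cite{GS} for flows. We give a direct proof of what we need. It is essential that $D$ does not depend on $T$.

\begin{proposition}\label{prop:general}
Let $S$ be a cross section of dimension $\le D$ and let $T>0$. Let $A\subseteq O\subseteq S$ with $A$ compact and $O$ relatively open. Then there are a continuous $w\colon S\to[0,1]$ and a relatively open $W\subseteq S$ such that
\[
A\subseteq w^{-1}(1)\subseteq\supp w\subseteq W\subseteq O
\]
and $W-w^{-1}(1)$ is $(D,T)$-sparse.
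\end{proposition}

\begin{proof}
Let $R$ be the space of tuples $r=(s,t_0,\dots,t_D)$ with $0=t_0<\dots<t_D\le T$ and
\[
\gamma_i(r):=\Phi_{t_i}(s)\in S\qquad\text{for }i=0,\dots,D.
\]
Consecutive times differ by more than $\rho$, so $R$ is compact. For $h$ in the Banach space $C(S)$ of continuous real functions put
\[
\hat h:=(h\circ\gamma_0,\dots,h\circ\gamma_D)\colon R\to\IR^{D+1}.
\]
We claim that $\hat h$ has no zero for a dense set of $h$.

Let $P\subseteq S$ be the set of points on closed orbits of period $\le T$. It is finite by Convention~\ref{conv}. Consider $r\in R$ with $\gamma_0(r)\notin P$. The points $\gamma_i(r)$ are pairwise distinct. So $r$ has a compact neighborhood $R'$ for which the sets $\gamma_i(R')$ are pairwise disjoint and on which each $t_i$ varies by at most $\rho$.

Each $\gamma_i$ is injective on $R'$. Indeed, suppose that $\Phi_{t_i}(s)=\Phi_{t_i'}(s')$ for two tuples in $R'$. Definition~\ref{def:section}~(i) gives $t_i=t_i'$ and $s=s'$, and then $t_l=t_l'$ for all $l$. In particular $R'$ embeds in $S$, so $\dim R'\le D$. Every map $R'\to\IR^{D+1}$ is therefore a uniform limit of maps that miss $0$, see \cite[Theorem~VI~1]{HW}. The $\gamma_i$ embed $R'$ onto disjoint closed subsets of $S$. So by Tietze's theorem every small perturbation of $\hat h|_{R'}$ is induced by an equally small perturbation of $h$. Thus the set of $h$ with $0\notin\hat h(R')$ is open and dense in $C(S)$.

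Countably many sets $R'$ cover $R-\gamma_0^{-1}(P)$. The set of $h$ without zeros on $P$ is also open and dense. The claim follows from Baire's theorem.

Choose $h$ such that $\hat h$ has no zero, $h>1/2$ on $A$, and $h<-1/2$ on $S-O$. By compactness there is $c\in(0,1/2)$ with $\max_i|h\circ\gamma_i|\ge c$ on $R$. This says that $\{|h|<c\}$ is $(D,T)$-sparse. Put $W:=\{h>-c\}$ and $w:=\min\{1,\max\{0,h/c\}\}$.
\end{proof}

We combine this with a greedy choice of well separated sets. Such packing arguments were brought into the construction of long covers in \cite{KR}, following an idea of Bartels and Sauer.

\begin{proposition}\label{prop:markers}
Let $S_1,\dots,S_m$ be cross sections of dimension $\le D$, let $C_i\subseteq S_i^\circ$ be compact, and let $L,T>0$. Then there are continuous $w_i\colon S_i\to[0,1]$ and relatively open sets $W_i\subseteq S_i^\circ$ with $\supp w_i\subseteq W_i$ such that:
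\begin{enumerate}
\item $W_i-w_i^{-1}(1)$ is $(D,T)$-sparse;
\item $\supp w_i\cap\Phi_{[-L,L]}(\supp w_j)=\emptyset$ for $i\ne j$;
\item $\bigcup_iC_i\subseteq\bigcup_j\Phi_{(-2L,2L)}(W_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $w_j$ and $W_j$ have been chosen for $j<i$. Put
\[
A:=C_i-\bigcup_{j<i}\Phi_{(-2L,2L)}(W_j),\qquad
O:=S_i^\circ-\bigcup_{j<i}\Phi_{[-L,L]}(\supp w_j).
\]
The set $A$ is compact by Lemma~\ref{lem:section}~(ii), the set $O$ is open in $S_i$, and $A\subseteq O$. Let $w_i$ and $W_i$ be given by Proposition~\ref{prop:general}. Then (i) holds, (ii) follows from $\supp w_i\subseteq O$, and (iii) follows from $A\subseteq W_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps that are slow on average}\label{sec:slow}

We use the $\ell^1$-norm on $\IR^n$. Let $\Delta_n^{(d)}\subseteq\IR^n$ be the $d$-skeleton of the standard simplex, i.e., the set of probability vectors with at most $d+1$ non-zero coordinates. A continuous map $F\colon Q\to\Delta_n^{(d)}$, for any $n$, is \emph{$d$-admissible} if all the sets $\{F_k>0\}$ are small. These sets then form a cover of $Q$ of dimension $\le d$. A map $F$ on $Q$ is \emph{$\Lambda$-Lipschitz along the flow} if all paths $t\mapsto F(\Phi_t(q))$ are $\Lambda$-Lipschitz. The goal of this section is the following result.

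\begin{proposition}\label{prop:slow}
Let $d\ge2$ and suppose that $Q$ has a finite cover of dimension $\le d$ by small sets. Then for every $\e>0$ there are $T>0$ and a $d$-admissible map $F$, Lipschitz along the flow, such that for every $q\in Q$ the path $t\mapsto F(\Phi_t(q))$, $t\in[0,T]$, has length at most $3\e T$.
\end{proposition}

We start from a partition of unity for the given cover. On a thin tube around an orbit segment of length comparable to $L$ it can be pushed into the $(d-1)$-skeleton and then coned off to a new vertex. This keeps the dimension at $d$ and makes the map constant inside the tube. An orbit pays a bounded amount of length when it enters or leaves a tube through an end, and this happens boundedly often in time $L$. Running along the side of a tube is far more expensive, but general position makes it as rare as we like.

\subsection{Pushing into the $(d-1)$-skeleton}

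Let $O_1,\dots,O_n$ be the given cover. Adding empty sets, we may assume $n>d$. Take a partition of unity with supports in the $O_k$ and average it along the flow over a time interval so short that the supports stay in the $O_k$. We obtain a $d$-admissible map $f\colon Q\to\Delta_n^{(d)}$ whose derivative $\dot f$ along the flow exists and is continuous on $Q$. Put
\[
Q_0:=\{q\in Q\mid\|\dot f(q)\|\ge\e\},\qquad L:=\max\{1,36/\e\}.
\]
The set $Q_0$ is compact and contains no stationary point.

The next lemma uses radial projection from a generic point. It is the only place where $d\ge2$ is needed.

\begin{lemma}\label{lem:push}
For every $q\in Q$ there are a small set $P\supseteq\Phi_{[-4L,4L]}(q)$, a map $r\colon P\to\Delta_n^{(d-1)}$ and a constant $C$ such that, for all $p,p'\in P$, the vector $r(p)$ vanishes in every coordinate in which $f(p)$ vanishes, and
\[
\|r(p)-r(p')\|\le C\,\|f(p)-f(p')\| .
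\]
\end{lemma}

\begin{proof}
Let $c\in(0,\infty)^n$. For $x\in\Delta_n^{(d)}$ let $\mu(x)$ be the $(d+1)$-st largest of the numbers $x_k/c_k$, and define $x^c\in\IR^n$ by
\[
x^c_k:=\max\{0,\;x_k-\mu(x)c_k\}.
\]
The map $x\mapsto x^c$ is Lipschitz. The vector $x^c$ has at most $d$ non-zero coordinates and vanishes where $x$ does. It is zero only if $x$ lies in the interior of a $d$-simplex $\sigma$ and is the point $p_\sigma(c)\in\sigma$ whose non-zero coordinates are proportional to those of $c$.

The set $f(\Phi_{[-4L,4L]}(q))$ is the image of a Lipschitz path. As $d\ge2$, it meets each $d$-simplex in a set of $d$-dimensional measure zero. The maps $c\mapsto p_\sigma(c)$ are submersions. So we can choose $c$ such that the path misses all the points $p_\sigma(c)$. By Lemma~\ref{lem:small}~(i) and (iii) there is a small set $P\supseteq\Phi_{[-4L,4L]}(q)$ on which $\|f(p)^c\|$ is bounded away from zero. Put $r(p):=f(p)^c/\|f(p)^c\|$.
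\end{proof}

\subsection{Choice of the constants}

For $q\in Q_0$ take $P$ and $r$ from Lemma~\ref{lem:push}. By Lemma~\ref{lem:section} there is a cross section $S$ with $q\in S^\circ$ and $\Phi_{[-4L,4L]}(S)\subseteq P$. If $C\subseteq S^\circ$ is a compact neighborhood of $q$ in $S$, then $\Phi_{[-1,1]}(C)$ is a neighborhood of $q$ in $Q$. By compactness we obtain finitely many such data $(P_i,r_i,S_i,C_i)$, $i=1,\dots,m$, with
\begin{equation}\label{eq:cover-Q0}
\Phi_{[-4L,4L]}(S_i)\subseteq P_i,\qquad Q_0\subseteq\bigcup_{i=1}^m\Phi_{[-1,1]}(C_i).
\end{equation}
Choose $\Lambda\ge1$ such that $f$ is $\Lambda$-Lipschitz along the flow and each $r_i$ is $\Lambda$-Lipschitz along orbit segments in $P_i$. Let $D\ge0$ be an integer with $\dim(Q-Q^\IR)\le D$. Only now do we choose
\begin{equation}\label{eq:T}
T:=\max\{4L,\;216\,\Lambda mDL/\e\}.
\end{equation}
Finally, take $w_i$ and $W_i$ from Proposition~\ref{prop:markers} for these $S_i$, $C_i$, $L$ and $T$.

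\subsection{Construction of the map}

Let $\kappa\colon\IR\to[0,1]$ be the even function which is $1$ on $[0,3L]$, is $0$ on $[3L+1/\Lambda,\infty)$, and is affine in between. Put
\begin{align*}
b_i(q)&:=\max\bigl(\{0\}\cup\{\kappa(t)\,w_i(\Phi_t(q))\mid\Phi_t(q)\in S_i\}\bigr),\\
\lambda_i&:=\max\bigl\{0,\;\min\{2b_i-1,\;1-2b_1,\dots,1-2b_{i-1}\}\bigr\}.
\end{align*}
These are continuous functions $Q\to[0,1]$ by Lemma~\ref{lem:section}~(iii). Along the flow, $b_i$ is $\Lambda$-Lipschitz and $\lambda_i$ is $2\Lambda$-Lipschitz. We have $\lambda_i>0$ exactly where $b_i>1/2$ and $b_j<1/2$ for all $j<i$. So the open sets $\{\lambda_i>0\}$ are pairwise disjoint. By \eqref{eq:cover-Q0} the closure of $\{\lambda_i>0\}$ lies in $P_i$.

Let $e_1,\dots,e_m$ be the standard basis of the second summand of $\IR^n\oplus\IR^m$. Define $F\colon Q\to\IR^n\oplus\IR^m$ by
\[
F:=\begin{cases}
f&\text{where all }\lambda_i\text{ vanish};\\
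(1-2\lambda_i)f+2\lambda_i\,r_i&\text{where }0<\lambda_i\le1/2;\\
(2-2\lambda_i)r_i+(2\lambda_i-1)e_i&\text{where }1/2\le\lambda_i\le1 .
\end{cases}
\]
This map is continuous. In the first two cases $F$ vanishes in every coordinate in which $f$ does. In the third case it has at most $d+1$ non-zero coordinates, because $r_i$ has at most $d$. So $F$ takes values in $\Delta_{n+m}^{(d)}$. For $k\le n$ its $k$-th coordinate vanishes outside $O_k$, and its $e_i$-coordinate vanishes outside $P_i$. Hence $F$ is $d$-admissible.

Two probability vectors have distance at most $2$. So on an orbit segment inside $\{\lambda_i>0\}$ the map $F$ is Lipschitz with constant $\Lambda+4\cdot2\Lambda=9\Lambda$. At the endpoints of a maximal such segment all $\lambda_j$ vanish, and $F=f$ wherever this is so. It follows that $F$ is $9\Lambda$-Lipschitz along the flow.

\subsection{The length estimate}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
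Fix $q\in Q$ and write $q_t:=\Phi_t(q)$. Consider the closed discrete subsets of $\IR$
\[
H_i:=\{u\mid q_u\in w_i^{-1}(1)\},\qquad
B:=\bigcup_{i=1}^m\{u\mid q_u\in W_i-w_i^{-1}(1)\},
\]
and put $H:=\bigcup_iH_i$. We cover $[0,T]$ by three sets:
\begin{align*}
I_1&:=\{t\in[0,T]\mid\dist(t,B)\le4L\};\\
I_2&:=\{t\in[0,T]\mid 3L<\dist(t,H_i)<3L+1/\Lambda\text{ for some }i\};\\
I_3&:=[0,T]-(I_1\cup I_2).
\end{align*}
The length in question is the integral of the speed $\|\frac{d}{dt}F(q_t)\|$, which exists almost everywhere and is at most $9\Lambda$. We show that each of the three sets contributes at most $\e T$.

\emph{The set $I_1$.} Three intervals of length $T$ cover $[-4L,T+4L]$. By Proposition~\ref{prop:markers}~(i) this interval contains at most $3mD$ points of $B$. So $I_1$ has measure at most $24mDL$. By \eqref{eq:T} it contributes at most $216\,\Lambda mDL\le\e T$.

\emph{The set $I_2$.} Let $t\in I_2$, take $i$ as in the definition, and let $u\in H_i$ be closest to $t$. Suppose that $u>t$. The interval $[u-L,u)$ contains no point of $H_i$, since such a point would be closer to $t$. By Proposition~\ref{prop:markers}~(ii) it contains no point of $H_j$ for $j\ne i$ either. Thus $u$ belongs to
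\[
H^-:=\{u\in H\mid[u-L,u)\cap H=\emptyset\},
\]
and $t\in(u-3L-1/\Lambda,\,u-3L)$. Distinct points of $H^-$ are more than $L$ apart. So at most $(T+1)/L+1\le2T/L$ of these intervals meet $[0,T]$. The case $u<t$ is symmetric. Hence $I_2$ has measure at most $4T/(L\Lambda)$ and contributes at most $36\,T/L\le\e T$.

\emph{The set $I_3$.} Let $t\in I_3$. Since $t\notin I_1$, we have $w_i(q_u)\in\{0,1\}$ whenever $q_u\in S_i$ and $|u-t|\le4L$. Hence $b_i(q_t)=\kappa(\dist(t,H_i))$, where $\kappa(\infty):=0$. Since $t\notin I_2$, this number is $0$ or $1$ for every $i$.

If it is $1$ for some $i$, then for the least such $i$ we get $\lambda_i(q_t)=1$ and $F(q_t)=e_i$. Otherwise $F(q_t)=f(q_t)$, and we claim that $q_t\notin Q_0$. If $q_t\in Q_0$, then \eqref{eq:cover-Q0} and Proposition~\ref{prop:markers}~(iii) give $j$ and $u$ with $q_u\in W_j$ and $|u-t|<1+2L\le3L$. As $t\notin I_1$, we have $u\notin B$. So $u\in H_j$ and $b_j(q_t)=1$, a contradiction.

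Two Lipschitz paths have the same derivative almost everywhere on the set where they agree. Therefore the speed is at most $\e$ almost everywhere on $I_3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of long $\VCyc$-covers}\label{sec:long}

A map that is slow on average becomes slow everywhere after sliding points along their orbits.

\begin{lemma}\label{lem:time}
Let $F\colon Q\to\IR^n$ be continuous and Lipschitz along the flow, and let $\e,T>0$. Suppose that each path $t\mapsto F(\Phi_t(q))$, $t\in[0,T]$, has length at most $3\e T$. Then there is a continuous $h\colon Q\to\IR$ such that $F'(q):=F(\Phi_{h(q)}(q))$ satisfies
\[
\|F'(\Phi_t(q))-F'(q)\|\le2\e+4\e|t|\qquad\text{for all }q\in Q,\ t\in\IR .
\]
\end{lemma}

\begin{proof}
Write again $q_t=\Phi_t(q)$. Choose $\theta>0$ so small that $\bar F(q):=\frac1\theta\int_0^\theta F(q_s)\,ds$ is everywhere within $\e$ of $F$. Put
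\[
v(q):=\e+\frac{\|F(q_\theta)-F(q)\|}{\theta},\qquad A(q,t):=\int_0^tv(q_s)\,ds .
\]
The derivative of $\bar F$ along the flow is $(F(q_\theta)-F(q))/\theta$. Hence
\begin{equation}\label{eq:F-A}
\|F(q_s)-F(q_{s'})\|\le2\e+|A(q,s)-A(q,s')| .
\end{equation}
By Fubini's theorem and the length assumption,
\begin{equation}\label{eq:A-T}
A(q,T)\le\e T+\frac1\theta\int_0^\theta\int_s^{s+T}\Bigl\|\frac{d}{dt}F(q_t)\Bigr\|\,dt\,ds\le4\e T .
\end{equation}
The function $A$ is continuous and increases in $t$ with slope at least $\e$. So there is a unique continuous $h$ with
\[
A(q,h(q))=\frac1T\int_0^TA(q,s)\,ds .
\]
Applying the identity $A(q,t+s)=A(q,t)+A(q_t,s)$ twice, we get
\[
A\bigl(q,t+h(q_t)\bigr)=A(q,t)+\frac1T\int_0^TA(q_t,s)\,ds=\frac1T\int_0^TA(q,t+s)\,ds .
\]
The $t$-derivative of the right-hand side is $A(q_t,T)/T$, which lies in $[0,4\e]$ by \eqref{eq:A-T}. Now apply \eqref{eq:F-A} with $s=t+h(q_t)$ and $s'=h(q)$.
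\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Choose $\e>0$ with $2\e+4\e\alpha<1/(d+1)$. By Lemma~\ref{lem:small}~(iv) we can apply Proposition~\ref{prop:slow}. Let $F$ be the resulting map and let $F'$ be given by Lemma~\ref{lem:time}. By Lemma~\ref{lem:small}~(ii) the map $F'$ is $d$-admissible.

For each $q\in Q$ some coordinate of $F'(q)$ is at least $1/(d+1)$. By the choice of $\e$ this coordinate is positive on all of $\Phi_{[-\alpha,\alpha]}(q)$. So the sets $\{F'_k>0\}$ form a finite $\alpha$-long cover of $Q$ of dimension $\le d$ by small sets. Lemma~\ref{lem:small}~(v) completes the proof.
\end{proof}

\begin{remark}\label{rem:d=1}
Theorem~\ref{thm:long} is false for $d=1$. Let $G$ be free of rank two and let $X$ be its Cayley tree. Then $\FS(X)\times\oX$ maps equivariantly to $X=\underline{E}G$, so it has a $\Fin$-cover of dimension $1$. Arbitrarily long $\VCyc$-covers of dimension $1$ would give $N(G,\oX)\le1$ as in Section~\ref{subsec:construction}. This contradicts Proposition~\ref{prop:lower}.
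\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds}\label{sec:lower}

From now on $G$ is word-hyperbolic and not virtually cyclic, and $Z$ is a non-empty compact Hausdorff $G$-space. In this section we prove Proposition~\ref{prop:lower}.

\subsection{Covers and nerves}

\begin{lemma}\label{lem:nerve}
Let a discrete group $H$ act properly and cocompactly on a locally compact Hausdorff space $M$. Let $\calf$ be a family closed under conjugation and subgroups. If $M$ has an $\calf$-cover $\calu$, then there is an $H$-map from $M$ to a cocompact $H$-$CW$-complex of dimension $\le\dim\calu$ with isotropy groups in $\calf$.
\end{lemma}

\begin{proof}
We may assume that $\calu$ consists of the distinct orbits of $U_1,\dots,U_n$. Let $\pi\colon M\to H\backslash M$ be the projection, and choose a partition of unity $\psi_k$ with $\supp\psi_k\subseteq\pi(U_k)$. Send $x$ to the point of the nerve of $\calu$ that has weight $\psi_k(\pi(x))$ at the translate of $U_k$ containing $x$, if there is one. Locally this map takes values in a single simplex, so it is continuous. The vertices of a simplex lie in different orbits. Hence the nerve is an $H$-$CW$-complex with isotropy groups in $\calf$.
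\end{proof}

\begin{lemma}\label{lem:thicken}
Let a subgroup $H\subseteq G$ act properly and cocompactly on a locally compact Hausdorff space $M$, and let $C\subseteq M$ be compact. If $N(G,Z)\le k$, then the $H$-space $M\times Z$ has a $\VCyc$-cover of dimension $\le k$ such that each set $C\times\{c\}$ lies in one of its members.
\end{lemma}

\begin{proof}
Enlarge $C$ so that $HC=M$. For $x\in M$ put $S_x:=\{h\in H\mid x\in hC\}$. This set is finite and non-empty, $S_{hx}=hS_x$, and $S_{x'}\subseteq S_x$ for $x'$ near $x$. Choose $\alpha$ such that the finite set $\bigcup_{x\in C}S_x$ lies in $1^\alpha$. Let $\calu$ be an $\alpha$-wide $\VCyc$-cover of $G\times Z$ of dimension $\le k$, and for $U\in\calu$ put
\[
U':=\{(x,c)\in M\times Z\mid S_x\times\{c\}\subseteq U\}.
\]
These sets are open, and $(hU)'=hU'$. Each set $C\times\{c\}$ lies in one of them, so they cover. If $U_0',\dots,U_l'$ have a common point, then so do $U_0,\dots,U_l$. This gives the bound on the dimension and the conditions on translates and stabilizers.
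\end{proof}

\subsection{Removing infinite isotropy}

\begin{lemma}\label{lem:remove}
Let $k\ge1$. If $E\times Z$ has a $\VCyc$-cover of dimension $\le k$, then $\gen(Z)\le k$.
\end{lemma}

\begin{proof}
Let $V$ run through representatives of the conjugacy classes of maximal infinite virtually cyclic subgroups of $G$. Each $V$ acts properly and cocompactly by isometries on a line $\IR_V$, which is a model for $\underline{E}V$. So is $E$. We can therefore choose $V$-maps
\[
\iota_V\colon\IR_V\to E^{(1)},\qquad u_V\colon E\to\IR_V,
\]
with $\iota_V$ cellular. Attach $G\times_V\cone(\IR_V)$ to $E$ along $G\times_V\IR_V$ by means of $\iota_V$, for all $V$. The resulting $G$-$CW$-complex $E'$ is a classifying space for the family $\VCyc$. This is due to Juan-Pineda and Leary \cite{JL}, see also \cite[Corollary~2.11, Theorem~3.1 and Example~3.6]{LW}.

Let $E''$ be the union of $E^{(k)}$ and all the cones. Since $k\ge1$, it is a subcomplex of $E'$, and it contains the $k$-skeleton of $E'$. Lemma~\ref{lem:nerve}, the universal property of $E'$ and cellular approximation give a $G$-map $\nu\colon E\times Z\to E''$.

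Write points of $\cone(\IR_V)$ as $[s,t]$ with $s\in[0,1]$ and $t\in\IR_V$, where $s=1$ is the apex. Define $\varrho\colon E\times E''\to E^{(k)}$ by $\varrho(e,x):=x$ for $x\in E^{(k)}$ and
\[
\varrho\bigl(e,g[s,t]\bigr):=g\,\iota_V\bigl((1-s)\,t+s\,u_V(g^{-1}e)\bigr).
\]
The group $V$ acts affinely on $\IR_V$, so the right-hand side does not change if $(g,t)$ is replaced by $(gv,v^{-1}t)$. It equals $g\iota_V(t)$ for $s=0$ and is independent of $t$ for $s=1$. Thus $\varrho$ is well defined and equivariant. It is continuous because $E$ is locally compact. The required map is $(e,c)\mapsto\varrho(e,\nu(e,c))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We first recall from \cite{Sawicki} why $N(G,Z)\ge1$. The members of a $2$-wide cover of dimension $0$ have the form $G\times O$, where the sets $O$ form an open partition of $Z$. This partition is finite, so the stabilizers have finite index in $G$ and are not virtually cyclic. Now Lemmas~\ref{lem:thicken} and~\ref{lem:remove} give $N(G,Z)\ge\gen(Z)$.

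Suppose that $N(G,\oX)\le1$. By the ping-pong argument, $G$ contains a quasi-isometrically embedded free subgroup $H$ with basis $a,b$. Let $\Gamma$ be its Cayley tree. Choose an $H$-map $\Gamma\to X$. It is a quasi-isometric embedding, so it extends to an $H$-map $\overline\Gamma\to\oX$, see \cite[III.H.3]{BH}. Apply Lemma~\ref{lem:thicken} to $M=\Gamma$ and a finite subtree $C$ containing the vertices $1,a,b,ab$, and pull the cover back to $\Gamma\times\overline\Gamma$. This space is contractible and locally path connected. Passing to components, we obtain a $\VCyc$-cover of the $H$-space $\Gamma\times\overline\Gamma$ by path connected sets. It has dimension $\le1$, and each set $C\times\{c\}$ lies in a member.

The nerve of this cover is a connected graph. The canonical map from $\Gamma\times\overline\Gamma$ to the nerve is surjective on fundamental groups, since an edge loop $U_0,U_1,\dots,U_l=U_0$ is homotopic to the image of a loop running through these sets in turn. So the nerve is a tree. The group $H$ acts on it without inversions and with virtually cyclic vertex stabilizers.

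Let $g\in\{a,b,ab\}$, let $c\in\partial\Gamma$ be fixed by $g$, and let $U$ be a member containing $C\times\{c\}$. Then $U$ contains $(1,c)$ and $g(1,c)=(g,c)$, so $gU=U$. Thus each of $a$, $b$ and $ab$ fixes a vertex of the tree. By Serre's lemma \cite[I.6.5]{Serre} they fix a common vertex. Then $H$ is virtually cyclic, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for the genus}\label{sec:genus}

\subsection{Cohomological bounds}

We use the following standard consequence of equivariant obstruction theory, compare \cite[Chapter~II]{Bredon}.

\begin{lemma}\label{lem:obstruction}
Let $H$ be a discrete group, let $(B,B_0)$ be a pair of proper $H$-$CW$-complexes, and let $k\ge2$. Let $K$ be an $H$-space such that $K^F$ is $(k-1)$-connected for each finite subgroup $F$. Suppose that the Bredon cohomology of $(B,B_0)$ vanishes in degrees $>k$ for all coefficient systems. Then every $H$-map $B_0\to K$ extends to $B$.
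\end{lemma}

Indeed, the map extends over the $k$-skeleton by connectivity. The fixed point sets are simply connected, so $H/F\mapsto\pi_i(K^F)$ is a coefficient system. The further obstructions lie in the cohomology of degree $i+1$ with these coefficients, for $i\ge k$.

The comparison with $\ucd G$ below is the equivariant form of an argument of Eilenberg and Ganea \cite{EG}.

\begin{proof}[Proof of Proposition~\ref{prop:genus}]
Let $k:=\max\{2,\ucd G\}$. For finite $F\subseteq G$ the space $(E^{(k)})^F$ is the $k$-skeleton of the contractible complex $E^F$, so it is $(k-1)$-connected. Lemma~\ref{lem:obstruction} for the pair $(E,\emptyset)$ gives a $G$-map $E\to E^{(k)}$. Hence $\gen(Z)\le k$.

For the lower bounds let now $k:=\gen(Z)$, and let $f\colon E\times Z\to E^{(k)}$ be a $G$-map. The two projections of the proper $G$-$CW$-complex $E\times E$ to $E$ are $G$-homotopic. Composing with $(e,c)\mapsto(e,f(e,c))$, we get a $G$-homotopy
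\[
E\times Z\times[0,1]\to E
\]
from the projection to $f$. It is a proper map, because its source is cocompact and the action on its target is proper. Restricting to one point of $Z$, we see that the identity of $E$ is properly homotopic to a map into $E^{(k)}$. Therefore $H^i_c(E;\IZ)=0$ for $i>k$. By Bestvina and Mess \cite[Corollaries~1.3 and~1.4]{BM}, the group $H^i_c(E;\IZ)\cong H^i(G;\IZ G)$ is non-zero for $i=\dim\partial G+1$. So $k\ge\dim\partial G+1$.

Finally, let $s\colon E\to Z$ be a $G$-map. Then $e\mapsto f(e,s(e))$ is $G$-homotopic to the identity of $E$ and factors through $E^{(k)}$. So the Bredon cohomology of $E$ vanishes in degrees $>k$, i.e., $\ucd G\le k$.
\end{proof}

\subsection{Dependence on the complex}\label{subsec:example}

\begin{proposition}
There is a word-hyperbolic group $G$ with $\asdim G=2$ such that $N(G,\oX)=3$ if $X$ is a Rips complex with large parameter, and $N(G,\oX)=2$ if $X$ is a Cayley graph.
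\end{proposition}

\begin{proof}
The group is due to Leary and Petrosyan \cite[Theorem~1.1 and Section~5]{LP}. The alternating group $A=A_5$ acts without a global fixed point on the $2$-skeleton of the Poincar\'e homology sphere, an acyclic $2$-complex. Let $L$ be an invariant flag-no-square triangulation of it in which stabilizers of simplices fix them pointwise. Let $W_L$ be the associated right-angled Coxeter group, and put $G:=W_L\rtimes A$. They show that $G$ is hyperbolic, has virtual cohomological dimension $2$, and has $\ucd G=3$. Thus $\asdim G=\dim\partial G+1=2$, and Theorem~\ref{thm:main}~(ii) gives the claim for Rips complexes.

Let $X$ be a Cayley graph. We have to show that $\gen(\oX)\le2$. The Davis complex $\Sigma$ of $W_L$ is a CAT(0) model for $\underline{E}G$. It arises from a $2$-dimensional invariant subcomplex $\Sigma_0$ by attaching $G\times_A\cone(L')$ along $G\times_AL'$, where $L'$ is the barycentric subdivision of $L$, see \cite[Section~3]{LP}.

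The group $A$ fixes no point of $X$. It fixes no point of $\partial G=\partial\Sigma$ either, since the geodesic ray from the apex of $\cone(L')$ to such a point would cross $L'$ in a fixed point. So the $A$-space $\oX$ has a cover as in Definition~\ref{def:N} for the family of proper subgroups of $A$. Lemma~\ref{lem:nerve} gives an $A$-map $\nu\colon\oX\to J$ to a finite $A$-$CW$-complex with $J^A=\emptyset$.

Every proper subgroup $F$ of $A$ is solvable. The fixed point set of a finite solvable group on an acyclic $2$-complex is acyclic \cite[Theorem~4.1]{OS}. So $(L')^F$ is acyclic, and hence so is the join $(L'*J)^F=(L')^F*J^F$. For $F=A$ both spaces are empty. The cellular chain complex of $(L'*J,L')$ over the orbit category is therefore a bounded exact complex of projective modules. So all Bredon cohomology of this pair vanishes. By Lemma~\ref{lem:obstruction} the inclusion $L'\subseteq\Sigma^{(2)}$ extends to an $A$-map $L'*J\to\Sigma^{(2)}$. Compose it with
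\[
\cone(L')\times\oX\to L'*J,\qquad([s,x],c)\mapsto(1-s)\,x+s\,\nu(c).
\]
The composite restricts to the projection on $L'\times\oX$. Extend it equivariantly, and by the projection on $\Sigma_0\times\oX$. This gives a $G$-map $\Sigma\times\oX\to\Sigma^{(2)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The boundary of a virtually free group}\label{sec:free}

Here the cross sections are zero-dimensional, and Proposition~\ref{prop:markers} gives the cover directly.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $G$ act properly and cocompactly on a locally finite tree $\Gamma$ without vertices of valence one, so that $\partial\Gamma=\partial G$. Let $Y$ be the space of isometric embeddings $y\colon\IR\to\Gamma$, with the flow given by shifting the parameter and the metric $\int_\IR d_\Gamma(y(t),y'(t))e^{-|t|}\,dt$. The space $Q=G\backslash Y$ is the mapping torus of the time-one map on the compact zero-dimensional space $G\backslash\{y\mid y(0)\text{ is a vertex}\}$. Its closed orbits come from axes of elements of $G$, and up to conjugacy only finitely many elements have translation length below a given bound. So Convention~\ref{conv} holds, there are no stationary points, and all cross sections are zero-dimensional.

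Given $\alpha$, fix a vertex $x_0$ and choose $\beta\ge1$ such that $d_\Gamma(gx_0,hx_0)\le\beta$ whenever $d_G(g,h)\le\alpha$. Let $L:=5\beta$. By Lemmas~\ref{lem:small} and~\ref{lem:section} there are cross sections $S_1,\dots,S_m$ and compact $C_i\subseteq S_i^\circ$ such that each $\Phi_{[-6L,6L]}(S_i)$ lies in a small set and the sets $\Phi_{[-1,1]}(C_i)$ cover $Q$. Apply Proposition~\ref{prop:markers} with $D=0$. Then the sets $W_i=w_i^{-1}(1)$ are compact, open in $S_i^\circ$, and pairwise disjoint. Every orbit visits $\bigcup_iW_i$ at a discrete set of times with gaps shorter than $6L$. A gap between visits to different $W_i$ is longer than $L$.

Define $F\colon Q\to\Delta_m^{(1)}$ to be the $i$-th vertex on $W_i$ and affine in time between consecutive visits. The times of the visits vary continuously with the point, by Definition~\ref{def:section} and compactness of the $W_i$. So $F$ is continuous. It is $1$-admissible and $(2/L)$-Lipschitz along the flow. Since $2\beta/L<1/2$, the sets $\{F_i>0\}$ form a $\beta$-long cover. By Lemma~\ref{lem:small}~(v) we get a $\beta$-long $\VCyc$-cover $\calu$ of $Y$ of dimension $\le1$ with finitely many orbits. As in Section~\ref{subsec:construction} there is $\delta>0$ such that the $\delta$-neighborhood of each segment $\Phi_{[-\beta,\beta]}(y)$ lies in a member of $\calu$.

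Choose $\tau\ge\beta$ with $2e^{\beta-\tau}<\delta$. For $(g,c)\in G\times\partial\Gamma$ let $Y(g,c)$ be the non-empty set of $y\in Y$ with $y(-\tau)=gx_0$ and $y(\infty)=c$. For $U\in\calu$ put
\[
U':=\{(g,c)\in G\times\partial\Gamma\mid Y(g,c)\subseteq U\}.
\]
This set is open, because $y\mapsto y(\infty)$ is continuous on the compact set $\{y\mid y(-\tau)=gx_0\}$. We have $(gU)'=gU'$, and if $U_0',\dots,U_l'$ have a common point, then so do $U_0,\dots,U_l$.

Let $y\in Y(g,c)$ and $y'\in Y(h,c)$ with $d_G(g,h)\le\alpha$. The rays from $gx_0$ and $hx_0$ to $c$ merge within distance $\beta$. So there is $t_0\in[-\beta,\beta]$ with $y'(t)=y(t+t_0)$ for $t\ge\beta-\tau$. Then the distance from $y'$ to $\Phi_{t_0}(y)$ is at most $2e^{\beta-\tau}<\delta$. Hence the non-empty sets $U'$ form an $\alpha$-wide $\VCyc$-cover of $G\times\partial G$ of dimension $\le1$ with finitely many orbits.
\end{proof}

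%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
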